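# Non-decaying modes and boundary preparation of scar states in partially solvable spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract**

Matsui and Tsuji showed that some exactly solvable subspaces of spin-1 chains survive boundary dissipation. We determine where the dynamics of their models ends up, and we enlarge the solvable part of the spectrum. For the AKLT-type chain of $N$ sites with spin-2 injection at the edges, we prove that there are exactly $(2N-1)^2$ non-decaying modes for all but finitely many values of one coupling, and we construct all of them. With one more jump operator on the first bond, every initial state is driven into the span of the scar tower and the fully polarized state. With magnetization-conserving jump operators on the first bond alone, each scar state is the unique attractor of its sector. The last two results hold at the AKLT point itself. For the boundary dissipative $XXC$ chain, we raise the number of Bethe-ansatz solvable eigenvalues from $O(4^N)$ at balanced rates to more than $9^N/4$ at arbitrary rates, and we classify the steady states when all rates are positive.

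## 1. Introduction

A non-integrable spin chain may still have exact eigenstates far above its ground state. The standard example is the Affleck–Kennedy–Lieb–Tasaki (AKLT) chain [1]. It has an equally spaced tower of quantum many-body scar states [2], which is generated by a restricted spectrum generating algebra (rSGA) and persists in a family of deformed Hamiltonians [3, 4]. A different source of invariant subspaces is Hilbert space fragmentation (HSF) [5], realized for instance in the $XXC$ chain [6].

Matsui and Tsuji [7] carried both structures over to the Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) equation with dissipators at the edges. For the AKLT-type chain, they showed that a tower of $\lceil N/2\rceil$ states is dark under spin-2 injection. They also noted a further dark state near full polarization. For the $XXC$ chain with equal injection and absorption rates, they found a Bethe-ansatz solvable subspace of the $9^N$-dimensional operator space. Its dimension is at most $4^{N+1}$. These results exhibit particular eigenmodes. They do not tell which other modes survive, or what becomes of a general initial state.

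The closest work on the latter question uses dissipation in the bulk. Wang et al. [8] embedded scar towers into decoherence-free subspaces. For the AKLT chain they placed two- and three-site jump operators at every position and examined the spectrum numerically. They also used a conserved magnetization to select individual Dicke states. Schmolke et al. [9] added continuous monitoring, which selects one scar at random, and their example again has dissipators on all bonds. Pure steady states under boundary dissipation are known for $XXZ$ and $XX$ Hamiltonians [10, 11]. On the HSF side, the Liouvillian of the infinite-$U$ Hubbard chain with edge spin flips has been studied numerically [12].

In this paper we give analytic answers for every $N\ge3$ (Table 1). To our knowledge, they include the first proof that the AKLT scar states can be prepared by dissipation on a fixed number of sites.

*Table 1. Comparison with Ref. [7].*

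| Model | Ref. [7] | This work |
|---|---|---|
| AKLT-type, spin-2 injection | tower of $\lceil N/2\rceil$ dark states | $2N-1$ dark states, complete for generic coupling, Eq. (17) |
| AKLT, one more jump on the first bond | not treated | only the tower and the polarized state survive, Eq. (19) |
| AKLT, $S^z$-conserving jumps on the first bond | not treated | each scar attracts its whole sector, Eq. (20) |
| $XXC$, solvable eigenvalues | at most $4^{N+1}$, balanced rates | more than $9^N/4$, any rates, Eq. (24) |
| $XXC$, steady states | a family with constrained rates | full classification for any positive rates, Eq. (26) |

Several of our tools are known. These are the triangular form of Liouvillians with one-directional jumps [13, 14], the site-by-site propagation of a constraint from the boundary [15, 16], and the algebraic criteria of Refs. [17, 18]. There are two new ingredients. A trace argument reduces the dark-state problem to constraints on individual bonds, and a recursion then rebuilds the whole tower from one edge.

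Section 2 collects the exact eigenstates of the closed chains. Section 3 presents the results for the open chains, first for the rSGA and then for the HSF. Section 4 lists the remaining questions. The longer proofs are given in the Appendices.

## 2. Solvable states of the closed spin chains

We use the local basis $|+\rangle,|0\rangle,|-\rangle$ and write $\mathcal H_k=(\mathbb C^3)^{\otimes k}$. The magnon number on $k$ sites is $n=k-S^z$. A superscript $(n)$ on a subspace denotes its $n$-magnon part. The chain has $N\ge3$ sites.

### 2.1 Restricted spectrum generating algebra

The AKLT-type Hamiltonian is $H=H_N$, where

$$H_k=\sum_{j=1}^{k-1}h_{j,j+1},\qquad h=h^{(0)}+g|\phi\rangle\langle\phi|,\tag{1}$$

$$\begin{aligned}h^{(0)}&=\sum_{s=\pm}\Big[|ss\rangle\langle ss|+\tfrac12\big(|s0\rangle+|0s\rangle\big)\big(\langle s0|+\langle0s|\big)\Big],\\ |\phi\rangle&=|00\rangle+\kappa\big(|{+-}\rangle+|{-+}\rangle\big).\end{aligned}\tag{2}$$

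Here $g$ and $\kappa\neq0$ are real. We write $H=H^{(0)}+gV$ with $V=\sum_j|\phi\rangle\langle\phi|_{j,j+1}$.

The AKLT point is $g=2/3$, $\kappa=1/2$, where $h$ projects onto total spin 2. In the notation of Ref. [7], $h^{00}_{00}=1$, $h^{11}_{11}=g$ and $a_1^2/(a_0a_2)=-\kappa$. (The sign of the biquadratic term there is to be chosen so that the AKLT point is reproduced.)

#### 2.1.1 The tower and its truncations

As in Refs. [3, 8], we collect the tower in one matrix product state. With $\sigma^+=|{\uparrow}\rangle\langle{\downarrow}|=(\sigma^-)^\dagger$, let

$$M_j=\big(\sigma^++(-1)^j\xi\,\sigma^-\big)|+\rangle+\sigma^z|0\rangle-\kappa^{-1}\sigma^-|-\rangle .\tag{3}$$

Multiplication of Pauli matrices gives $\langle\phi|M_jM_{j+1}=0$ and

$$h\,M_jM_{j+1}=(-1)^j\xi\big[-\sigma^z|{++}\rangle+\sigma^-(|{+0}\rangle+|{0+}\rangle)\big]=\xi\partial_\xi(M_jM_{j+1}).\tag{4}$$

We define $u_{k,n}\in\mathcal H_k^{(n)}$ by

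$$\langle{\uparrow}|M_1\cdots M_k\big(|{\uparrow}\rangle+|{\downarrow}\rangle\big)=\sum_{n=0}^k\xi^{\lfloor(k-n)/2\rfloor}u_{k,n},\qquad U_k=\mathrm{span}\{u_{k,n}\}_{n=0}^k .\tag{5}$$

To see the form of this expansion, note that every nonzero spin flips the auxiliary state. The first, third, … nonzero spins must be $+$. Each of the others is either $-$, or $+$ with one power of $\xi$. In particular, every configuration without $-$ has amplitude $\pm1$, so $u_{k,n}\ne0$ for $0\le n\le k$.

Set $u_{0,0}=1$, and $u_{k,n}=0$ outside $0\le n\le k$. Then

$$u_{k,n}=\begin{cases}u_{k-1,n}|+\rangle-u_{k-1,n-1}|0\rangle,&k-n\text{ odd},\\[2pt](-1)^ku_{k-1,n}|+\rangle+u_{k-1,n-1}|0\rangle-\kappa^{-1}u_{k-1,n-2}|-\rangle,&k-n\text{ even}.\end{cases}\tag{6}$$

When Eq. (4) is summed over the bonds, every site is differentiated twice, except for the two end sites. Since $\langle{\uparrow}|\sigma^-=0$, we obtain for every $g$

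$$H_ku_{k,n}=\begin{cases}(k-n-1)\,u_{k,n},&k-n\text{ odd},\\[2pt](k-n)\,u_{k,n}-(-1)^ku_{k-1,n}|+\rangle,&k-n\text{ even}.\end{cases}\tag{7}$$

Thus $u_{N,n}$ is an eigenvector exactly when $N-n$ is odd, $n=0$ or $n=N$. We name these states

$$\Psi_m=u_{N,N-1-2m}\quad(0\le 2m\le N-1),\qquad F=|{+\cdots+}\rangle,\qquad\Omega=u_{N,N}.\tag{8}$$

The state $\Psi_m\propto\big[\sum_j(-1)^j(S_j^+)^2\big]^m\Psi_0$ has energy $2m$ and $S^z=2m+1$. It has no $-$ on site $1$ or site $N$. The span $W$ of the $\Psi_m$ is the dark tower of Ref. [7], and it contains $F$ when $N$ is odd. The zero-energy state $\Omega$ has no $-$ on site $1$, but it does have one on site $N$.

#### 2.1.2 States with one or two magnons

On configurations without $-$, the operator $H^{(0)}$ describes free fermions, with $0$ as the particle. The orbitals are

$$\varphi_\mu(x)=\cos\theta_\mu(x-\tfrac12),\qquad\theta_\mu=\pi\mu/N,\qquad\mu=0,\dots,N-1,\tag{9}$$

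and each adds $\cos\theta_\mu-1$ to the energy $N-1$ of $F$. Since $V$ annihilates $\mathcal H_N^{(1)}$, the $N$ one-magnon eigenstates of $H$ have energies $N-2+\cos\theta_\mu$.

A two-magnon state has amplitudes $f(x,y)$ for two $0$'s at $x<y$, and $b(x)$ for one $-$ at $x$. For $1\le\mu<N/2$ we define $\chi_\mu$ by

$$\begin{aligned}f(x,y)&=\varphi_\mu(x)\varphi_{N-\mu}(y)-\varphi_{N-\mu}(x)\varphi_\mu(y),\\ b(x)&=(-1)^x\,\frac{\sin(\theta_\mu x)\,\sin(\theta_\mu(x-1))}{\kappa\sin\theta_\mu}.\end{aligned}\tag{10}$$

From $\varphi_{N-\mu}(x)=(-1)^{x-1}\sin\theta_\mu(x-\frac12)$ we find

$$f(x,x+1)=(-1)^x\sin(2\theta_\mu x)=-\kappa\,[b(x)+b(x+1)],$$

so $V\chi_\mu=0$. Moreover, $b(1)=b(N)=0$. Both $f$ and a single $-$ at an interior site are eigenvectors of $H^{(0)}$ with energy $N-3$. Hence $H\chi_\mu=(N-3)\chi_\mu$. These states are open-chain analogues of the two-magnon states with momentum $\pi$ in Ref. [2].

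There are $\lfloor(N-1)/2\rfloor$ states $\chi_\mu$, and $\lfloor(N-2)/2\rfloor$ tower states with $n\ge3$. We collect all the states in

$$\begin{aligned}\widehat W&=\mathbb CF\oplus\mathcal H_N^{(1)}\oplus\mathrm{span}\{\chi_\mu\}\oplus\mathrm{span}\{\Psi_m:\ N-1-2m\ge3\},\\ \dim\widehat W&=2N-1.\end{aligned}\tag{11}$$

### 2.2 Hilbert space fragmentation

The $XXC$ chain with real anisotropy $\Delta$ has the local Hamiltonian

$$h^{XXC}=\Delta\Big(|00\rangle\langle00|+\sum_{s,s'=\pm}|ss'\rangle\langle ss'|\Big)+\sum_{s=\pm}\big(|s0\rangle\langle0s|+|0s\rangle\langle s0|\big).\tag{12}$$

A configuration is specified by the occupations $\nu_j=(S_j^z)^2$ and by its irreducible string $\mathbf s=s_1\cdots s_\ell$, the sequence of its nonzero spins. The string is conserved, and [7]

$$\mathcal H_N\cong\bigoplus_{\ell=0}^N\mathcal C_\ell\otimes(\mathbb C^2)^{\otimes\ell},\qquad H_{XXC}\cong\bigoplus_\ell H_{XXZ}\big|_{\mathcal C_\ell}\otimes\mathbf 1 .\tag{13}$$

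Here $\mathcal C_\ell$ is the sector with $\ell$ up spins of the spin-1/2 chain

$$H_{XXZ}=\sum_{j=1}^{N-1}\Big[\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^++\frac\Delta2(1+\sigma_j^z\sigma_{j+1}^z)\Big].$$

## 3. Boundary dissipative spin chains

We write the GKSL equation as

$$\begin{aligned}\frac{d\rho}{dt}=\mathcal L(\rho)&=-i(H_{\rm eff}\rho-\rho H_{\rm eff}^\dagger)+\sum_\alpha\gamma_\alpha A_\alpha\rho A_\alpha^\dagger,\\ H_{\rm eff}&=H-\frac i2\sum_\alpha\gamma_\alpha A_\alpha^\dagger A_\alpha .\end{aligned}\tag{14}$$

The dark space $D$ is the largest $H$-invariant subspace annihilated by all $A_\alpha$ with $\gamma_\alpha>0$.

Suppose that each $A_\alpha$ raises $S^z$ by a fixed positive amount. Then $D$ splits into magnon sectors, and the jump term is strictly triangular with respect to $S^z$. The eigenvalues of $\mathcal L$, with algebraic multiplicities, are therefore $-i(E-\overline{E'})$, where $E$ and $E'$ run over the eigenvalues of $H_{\rm eff}$ [13, 14].

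Both $D$ and $D^\perp$ are invariant under $H_{\rm eff}$. A normalized eigenvector $\psi$ has $\mathrm{Im}\,E=-\frac12\sum_\alpha\gamma_\alpha\|A_\alpha\psi\|^2$, which vanishes only if $\psi\in D$. Hence exactly $(\dim D)^2$ eigenvalues of $\mathcal L$ lie on the imaginary axis, and their eigenmodes are the operators on $D$. For every initial state there are thus a density matrix $\rho_\infty$ on $D$ and a constant $c>0$ such that

$$\rho(t)=e^{-iHt}\rho_\infty e^{iHt}+O(e^{-ct}).\tag{15}$$

### 3.1 rSGA-induced non-decaying eigenmodes

#### 3.1.1 Complete set of dark states

We first take the Hamiltonian (1) with the jump operators of Ref. [7],

$$A_{\rm L}=|+\rangle\langle-|_1=\tfrac12(S_1^+)^2,\qquad A_{\rm R}=|+\rangle\langle-|_N=\tfrac12(S_N^+)^2 .\tag{16}$$

By Sec. 2.1, $\widehat W\subset D$ for every $g$. Our first result is the converse.

*For every $N\ge3$ and $\kappa\ne0$ there is a finite set $\mathcal G_{N,\kappa}\subset\mathbb R$ such that, for $g\notin\mathcal G_{N,\kappa}$ and $\gamma_{\rm L}>0$,*

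$$D=\begin{cases}\widehat W,&\gamma_{\rm R}>0,\\ \widehat W\oplus\mathbb C\Omega,&\gamma_{\rm R}=0.\end{cases}\tag{17}$$

*If $\kappa$ is algebraic, so is every element of $\mathcal G_{N,\kappa}$.*

The proof is in Appendix A. With both dissipators present, $\mathcal L$ thus has exactly $(2N-1)^2$ non-decaying modes, and the only dark states with three or more magnons are the scars. At $\kappa=1/2$, this holds simultaneously for all $N$ whenever $g$ is transcendental.

The exceptional set cannot be omitted. For $N=4$, $\kappa=1$ and $g=1/6$, the vector

$$|00{+}{+}\rangle+|{+}{+}00\rangle-|+\rangle|\phi\rangle|+\rangle$$

is dark and has energy $3/2$. All two-magnon states in $\widehat W$ have energy $1$ at this size.

#### 3.1.2 Relaxation to the tower

The one-magnon band contributes frequencies that are not multiples of the tower spacing. Other single-site jump operators at the edges cannot remove it. Indeed, an operator on site $1$ or $N$ that annihilates $\Psi_0$ annihilates both $|+\rangle$ and $|0\rangle$, and hence all of $\widehat W$.

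Two sites are enough. We add to Eq. (16) the jump operator

$$A_0=|{++}\rangle\big(\langle{+0}|+\langle{0+}|\big)\quad\text{on sites }1,2 .\tag{18}$$

*For every $N\ge3$, $g\ne0$, $\kappa^2\ne1$ and $\gamma_{\rm L},\gamma_0>0$,*

$$D=\begin{cases}W+\mathbb CF,&\gamma_{\rm R}>0,\\ (W+\mathbb CF)\oplus\mathbb C\Omega,&\gamma_{\rm R}=0.\end{cases}\tag{19}$$

The proof is in Appendix B. There is no genericity assumption, and the AKLT point is included.

For odd $N$ and $\gamma_{\rm R}>0$, Eqs. (15) and (19) show that every initial state converges into the scar tower, where the motion has period $\pi$. For even $N$, the extra state $F$ is unavoidable. The one-magnon tower state has nonzero amplitude on every site, so any operator that annihilates it and acts on fewer than $N$ sites also annihilates $F$.

#### 3.1.3 Preparation of a single scar state

To select one member of the tower, we let the dissipators conserve $S^z$. Let $\mathfrak J_k$ be the space of operators on the first $k$ sites that conserve the magnon number and annihilate $U_k$. For $k=2$,

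$$U_2=\mathrm{span}\big\{|{++}\rangle,\ |{0+}\rangle-|{+0}\rangle,\ |00\rangle-\kappa^{-1}|{+-}\rangle\big\},$$

and $\dim\mathfrak J_2=13$.

*Let $N\ge3$, $g>0$ and $\kappa^2\neq1$. Take as jump operators any basis of $\mathfrak J_2$, with any positive rates. Then every initial state in the sector $S^z=2m+1$, where $0\le2m\le N-1$, satisfies*

$$\lim_{t\to\infty}\rho(t)=\frac{|\Psi_m\rangle\langle\Psi_m|}{\langle\Psi_m|\Psi_m\rangle}.\tag{20}$$

The proof is in Appendix C. In particular, any chosen state of the AKLT tower is prepared deterministically from a product state. The dissipators act on sites $1$ and $2$ only, and they depend on neither $N$ nor $m$.

### 3.2 HSF-induced solvable eigenmodes

We turn to the $XXC$ chain (12) with the jump operators of Ref. [7],

$$A_{{\rm L},\pm}=|\pm\rangle\langle\mp|_1,\qquad A_{{\rm R},\pm}=|\pm\rangle\langle\mp|_N ,\tag{21}$$

and four arbitrary rates $\gamma_{{\rm L},\pm},\gamma_{{\rm R},\pm}\ge0$. In the representation (13), $A_{{\rm L},\pm}$ is $\nu_1$ times a flip of the first letter of the string. Likewise, $A_{{\rm R},\pm}$ is $\nu_N$ times a flip of the last letter.

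#### 3.2.1 Integrable subspaces

The operator $H_{\rm eff}$ conserves the string. For a nonempty string $\mathbf s$ of length $\ell$, it acts on $\mathcal C_\ell$ as

$$X_{\mathbf s}=H_{XXZ}-\frac i2\big(\gamma_{{\rm L},-s_1}\nu_1+\gamma_{{\rm R},-s_\ell}\nu_N\big),\tag{22}$$

and $X_\emptyset=(N-1)\Delta$. For any rates, this is the open $XXZ$ chain with diagonal boundary fields, which is solved by the Bethe ansatz [19]. As in Ref. [7], we call an eigenvalue solvable when it is reduced to this chain.

Let $\mathcal B_{\mathbf s,\mathbf s'}$ be the space of operators with ket string $\mathbf s$ and bra string $\mathbf s'$. A left jump acts on this space only if both strings are nonempty and begin with the same letter. A right jump acts only if they end with the same letter.

Suppose that one string is empty, or that the two strings differ in both their first and their last letters. Then no jump acts, so $\mathcal B_{\mathbf s,\mathbf s'}$ is invariant and

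$$\begin{aligned}\mathcal L(\rho)&=-i(X_{\mathbf s}\rho-\rho X_{\mathbf s'}^\dagger),\\ \lambda&=-i(E-\overline{E'}),\qquad E\in\mathrm{spec}\,X_{\mathbf s},\quad E'\in\mathrm{spec}\,X_{\mathbf s'} .\end{aligned}\tag{23}$$

The interior letters play no role. They need not alternate, as they do in Ref. [7].

To count these eigenvalues, put $r=(3^N-1-2N)/4$. The number of configurations with prescribed first and last letters is $r+N$ if the two letters agree, and $r$ otherwise. The number of solvable eigenvalues, with multiplicity, is therefore at least

$$2(r+N)^2+2r^2+(2\cdot3^N-1)=\frac{9^N+6\cdot3^N-3}{4}+N^2>\frac{9^N}{4}.\tag{24}$$

More is true for one-directional pumping, $\gamma_{{\rm L},+}\gamma_{{\rm L},-}=\gamma_{{\rm R},+}\gamma_{{\rm R},-}=0$. Each end letter of a string of length at least two can then be flipped only once. So $\mathcal L$ is block triangular with the diagonal blocks (23), apart from the invariant subspace $\mathcal B_{+,+}\oplus\mathcal B_{-,-}$ built from one-letter strings. Hence all but at most $2N^2$ eigenvalues are solvable, even when the two ends pump in opposite directions. If they pump in the same direction, the exception disappears, as the argument of Refs. [13, 14] also shows.

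#### 3.2.2 Steady states

Now let all four rates be positive, and put $\tau_\alpha=\sum_{s=\pm}\gamma_{\alpha,s}|s\rangle\langle s|$ for $\alpha={\rm L},{\rm R}$. For $2\le\ell\le N$ and any operator $O$ on the $\ell-2$ interior letters, consider

$$\rho_{\ell,O}=\mathbf 1_{\mathcal C_\ell}\otimes\tau_{\rm L}\otimes O\otimes\tau_{\rm R}.\tag{25}$$

This operator commutes with the Hamiltonian. Each dissipator annihilates it, because $\nu_j^2=\nu_j$ and $\tau_\alpha$ is stationary under the flips at its own end. No relation among the rates is needed.

*For positive rates, zero is the only eigenvalue of $\mathcal L$ on the imaginary axis. Its eigenspace is spanned by the operators (25), the projector onto $|0\cdots0\rangle$, and the unique steady state of the sector $\ell=1$. In particular,*

$$\dim\ker\mathcal L=\frac{4^{N-1}+5}{3}.\tag{26}$$

The proof, given in Appendix D, uses the commutant method [18, 20].

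## 4. Concluding remarks

We have determined the long-time behavior of two partially solvable chains with boundary dissipators. For the AKLT-type chain, the inherited tower and a set of states with at most two magnons generically exhaust the dark space. Dissipation on one bond is enough to isolate the tower, up to the polarized state, or to prepare any one of its members. For the $XXC$ chain, more than a quarter of the Liouvillian spectrum is solvable at arbitrary rates.

Three questions remain open. First, we have not decided whether the AKLT value $g=2/3$ belongs to $\mathcal G_{N,1/2}$ for some $N$. At that point, with only the dissipators (16), we have proved $\widehat W\subset D$ but not equality. Equations (19) and (20) are not affected. Second, our proofs give no bound on the relaxation time as a function of $N$. Third, we have not solved the $XXC$ blocks in which jumps of both directions act at the same end.

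## Appendix A. Proof of Eq. (17)

It suffices to treat $\gamma_{\rm R}=0$. The other case follows because $A_{\rm R}\widehat W=0$ and $A_{\rm R}\Omega\ne0$. Let $\Pi=|-\rangle\langle-|_1$, and let $D(g)$ be the largest $H(g)$-invariant subspace of $\ker\Pi$.

### A.1 Reduction to bond constraints

We first show that $V$ vanishes on every $V$-invariant subspace $S\subset\ker\Pi$. For $\psi\in S$,

$$0=\langle-|_1V\psi=\kappa\,|+\rangle_2\,\langle\phi|_{1,2}\psi ,$$

so $\langle\phi|_{1,2}$ annihilates $S$. Suppose that $\langle\phi|_{i,i+1}$ annihilates $S$ for all $i\le j$, where $j\le N-2$. In $\langle\phi|_{j,j+1}V\psi=0$, only the term of $V$ on the bond $(j+1,j+2)$ remains:

$$\big(\langle\phi|_{j,j+1}|\phi\rangle_{j+1,j+2}\big)\,\langle\phi|_{j+1,j+2}\psi=0 .$$

The operator in parentheses maps $|0\rangle_j\mapsto|0\rangle_{j+2}$ and $|\pm\rangle_j\mapsto\kappa^2|\pm\rangle_{j+2}$, so it is invertible. Hence $\langle\phi|_{j+1,j+2}\psi=0$, and $VS=0$ by induction.

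We now transfer this to finite $g$. Let

$$G(g)=\sum_{i=0}^{3^N-1}H(g)^i\,\Pi\,H(g)^i .$$

For real $g$, this matrix is positive semidefinite, and its kernel is $D(g)$ by the Cayley–Hamilton theorem. Write $\det(x-G(g))=x^dq(x,g)$, where the polynomial $q(0,g)$ is not identically zero. We define $\mathcal G_{N,\kappa}$ as the set of its real zeros. This set is finite, and it consists of algebraic numbers if $\kappa$ is algebraic.

For real $g\notin\mathcal G_{N,\kappa}$, the orthogonal projector onto $D(g)$ is

$$P(g)=q(G(g),g)/q(0,g).$$

Since $P$ is rational in $g$, the identities $P^2=P$, $[P,H]=0$ and $\mathrm{tr}\,P=d$ hold for all complex $g$ with $q(0,g)\neq0$. Thus $T(g)=\mathrm{tr}\,P(g)H(g)$ is a sum of $d$ eigenvalues of $H(g)$, and

$$|T(g)|\le d\,\big(\|H^{(0)}\|+|g|\,\|V\|\big).$$

A rational function with this bound on the complex plane is affine.

Differentiating $P^2=P$ gives $PP'P=0$, and hence $\mathrm{tr}\,P'H=2\,\mathrm{tr}\,PP'PH=0$. Therefore $\mathrm{tr}\,P(g)V=T'(g)$ is independent of $g$.

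Choose real $g_i\to\infty$ such that $P(g_i)$ converges to an orthogonal projector $P_\infty$. Dividing $[P,H]=0$ by $g_i$ gives $[P_\infty,V]=0$. Also $\Pi P_\infty=0$. By the first step, $VP_\infty=0$, so the constant $\mathrm{tr}\,P(g)V$ is zero. Since $V$ is a sum of positive terms,

$$\langle\phi|_{j,j+1}\psi=0\qquad\text{for all }j,\quad\psi\in D(g),\quad g\notin\mathcal G_{N,\kappa}.\tag{A1}$$

### A.2 Recursion from the left edge

For $v\in\mathcal H_{k+1}$, we expand in the last one or two sites,

$$v=\sum_tv^t|t\rangle=\sum_{s,t}v^{st}|st\rangle,\qquad w=\langle\phi|_{k,k+1}v=v^{00}+\kappa(v^{+-}+v^{-+}).$$

Equations (1) and (2) give

$$\begin{aligned}(H_{k+1}v)^+&=H_kv^++v^{++}|+\rangle+\tfrac12(v^{+0}+v^{0+})|0\rangle+g\kappa w|-\rangle,\\ (H_{k+1}v)^0&=H_kv^0+\tfrac12(v^{+0}+v^{0+})|+\rangle+gw|0\rangle+\tfrac12(v^{-0}+v^{0-})|-\rangle .\end{aligned}\tag{A2}$$

We use the following propagation rule. Suppose that $D\subset S\otimes\mathcal H_{N-k}$ for a subspace $S\subset\mathcal H_k$ with $k<N$. The bonds $(j,j+1)$ with $j\ge k+1$ preserve $S\otimes\mathcal H_{N-k}$, and $HD\subset D$. Therefore every contraction $v$ of a vector in $D$ with a bra on sites $k+2,\dots,N$ satisfies

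$$v\in S\otimes\mathbb C^3,\qquad H_{k+1}v\in S\otimes\mathbb C^3 .\tag{A3}$$

By Eq. (A1), $H$ and $H^{(0)}$ agree on $D$, so we set $g=0$ in the rest of this subsection. Define $K_1=U_1$ and

$$K_{k+1}=\{v\in K_k\otimes\mathbb C^3:\ w=0,\ H_{k+1}v\in K_k\otimes\mathbb C^3\}.$$

These spaces split into magnon sectors. Equations (A1) and (A3) give $D\subset K_N$. Equations (6) and (7), with $\langle\phi|M_jM_{j+1}=0$, give $U_k\subset K_k$. Let $Z_k=\{v\in K_k:v^+=0\}$. We prove four statements.

**(a)** *If $x|-\rangle\in K_k$, then $x=0$.*

This is clear for $k=1$. For $v=x|-\rangle\in K_{k+1}$, the condition $w=0$ gives $x^+=0$. Next, $(H_{k+1}v)^0=\frac12x^0|-\rangle\in K_k$ gives $x^0=0$ by induction. Then $x=x^-|-\rangle\in K_k$ vanishes by induction as well.

**(b)** *If $x|0\rangle\in K_k^{(n)}$ with $n\ge2$, then $x=0$.*

This is clear for $k=1$. For $v=x|0\rangle\in K_{k+1}^{(n)}$, the condition $w=0$ gives $x^0=0$. Next, $(H_{k+1}v)^+=\frac12x^+|0\rangle\in K_k^{(n)}$ gives $x^+=0$ by induction. Then $x=0$ by (a).

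**(c)** *For $n\ge2$, the map $v\mapsto v^0$ is an injection of $Z_{k+1}^{(n)}$ into $Z_k^{(n-1)}$.*

If $v^+=0$, then $(H_{k+1}v)^+=\frac12v^{+0}|0\rangle\in K_k^{(n)}$. So $v^{+0}=0$ by (b), which means $v^0\in Z_k$. Injectivity follows from (a).

Clearly $Z_k^{(1)}\subset\mathbb C|{+\cdots+}0\rangle$. By (c) and $w=0$, every vector in $Z_k^{(2)}$ is a multiple of

$$z_k=|{+\cdots+}\rangle\big(|00\rangle-\kappa^{-1}|{+-}\rangle\big).$$

For $k\ge3$, the vector $H_kz_k$ has no component ending in $+$. It has amplitude $\frac12$ on $|{+\cdots+}\,0{+}0\rangle$, where $z_k$ vanishes.

**(d)** *$Z_{k+1}^{(3)}=0$ for $k\ge3$.*

For $v$ in this space, (c) gives $v^0=cz_k$. By Eq. (A2), $(H_{k+1}v)^0$ equals $cH_kz_k$ plus a vector ending in $-$. It therefore lies in $Z_k^{(2)}\subset\mathbb Cz_k$. Its amplitude on $|{+\cdots+}\,0{+}0\rangle$ is $c/2$, so $c=0$. By (c), $v=0$.

Now fix $n\ge3$ and iterate (c).

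- If $k>n$, then $Z_k^{(n)}$ injects into $Z_{k-n+3}^{(3)}=0$.
- If $k<n$, it injects into $Z_1^{(n-k+1)}=0$.
- If $k=n$, it injects into the one-dimensional space $Z_1^{(1)}$.

The map $v\mapsto v^+$ sends $K_k^{(n)}$ to $K_{k-1}^{(n)}$ with kernel $Z_k^{(n)}$. Hence $\dim K_N^{(n)}\le1$ for $n\le N$, and $K_N^{(n)}=0$ for $n>N$. Since $U_N\subset K_N$,

$$K_N^{(n)}=\mathbb Cu_{N,n}\qquad(n\ge3).\tag{A4}$$

### A.3 The individual sectors

For $n\ge3$, Eqs. (A4) and (7) leave only the tower states and $\Omega$. The sectors $n=0$ and $n=1$ are entirely dark.

For $n=2$, note that a vector $v\in K_k^{(2)}$ with $b\equiv0$ vanishes. Indeed, $v^-=0$, induction on $k$ gives $v^+=0$, and (b) applies.

Let $\psi\in D^{(2)}$ be an eigenvector of $H$, and hence of $H^{(0)}$. Suppose that $b(x)=0$ for all $x<N$. Then $\psi^+=0$ by the preceding remark, so $\psi\propto z_N$. This is impossible, because $z_N$ is not an eigenvector of $H^{(0)}$.

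Since $b(1)=0$, we conclude that $b(x)\ne0$ at some interior site, which forces the energy to be $N-3$. The part $f$ then lies in the two-fermion eigenspace with $\cos\theta_\mu+\cos\theta_{\mu'}=0$, that is, $\mu+\mu'=N$. This eigenspace is spanned by the functions $f$ in Eq. (10). Finally, Eq. (A1) and $b(1)=0$ determine $b$ from $f$. Hence $\psi\in\mathrm{span}\{\chi_\mu\}$, which proves Eq. (17). ∎

## Appendix B. Proof of Eq. (19)

Let $g\ne0$ and $\kappa^2\ne1$. We first prove that, for $k\ge2$,

$$v\in U_k\otimes\mathbb C^3\ \text{ and }\ H_{k+1}v\in U_k\otimes\mathbb C^3\quad\Longleftrightarrow\quad v\in U_{k+1}.\tag{B1}$$

The implication from right to left follows from Eqs. (6) and (7). For the converse, take $v$ with magnon number $n$. Equation (6) shows that $u_{k,p}^+\ne0$ for $0\le p\le k-1$, and $u_{k,p}^0\ne0$ for $1\le p\le k$. After subtracting a multiple of $u_{k+1,n}$, we may therefore assume $v^+=0$ if $n\le k$, and $v^+=v^0=0$ if $n>k$. We show that then $v=0$. In all cases, Eq. (A2) gives

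$$(H_{k+1}v)^+=\tfrac12v^{+0}|0\rangle+g\kappa w|-\rangle\ \in\ \mathbb Cu_{k,n}.\tag{B2}$$

*Case $n<k$.* Since $u_{k,n}^+\ne0$, the vector (B2) vanishes, so $v^{+0}=w=0$. As $v^0\in\mathbb Cu_{k,n-1}$, the condition $v^{+0}=0$ gives $v^0=0$. Then $w=\kappa v^{+-}=0$, and $v^-\in\mathbb Cu_{k,n-2}$ vanishes for the same reason.

*Case $n=k$.* Write $v^0=c\,u_{k,k-1}$. By Eqs. (6) and (7),

$$\begin{aligned}u_{k,k-1}&=u_{k-1,k-1}|+\rangle-u_{k-1,k-2}|0\rangle,\qquad H_ku_{k,k-1}=0,\\ u_{k,k}&=u_{k-1,k-1}|0\rangle-\kappa^{-1}u_{k-1,k-2}|-\rangle .\end{aligned}$$

In particular $v^{+0}=c\,u_{k-1,k-1}$. Equation (B2) and the condition $(H_{k+1}v)^0\in\mathbb Cu_{k,k-1}$ give, respectively,

$$g\kappa^2w=-\frac c2\,u_{k-1,k-2},\qquad gw=-\frac c2\,u_{k-1,k-2}.$$

Since $g(\kappa^2-1)\ne0$, we get $w=0$ and $c=0$. Then $v^-=0$ as in the first case.

*Case $n>k$.* Here $u_{k,n}=0$, so Eq. (B2) gives $w=0$. Then $(H_{k+1}v)^0=\frac12v^{0-}|-\rangle\in\mathbb Cu_{k,n-1}$. Every nonzero $u_{k,p}$ contains configurations without $-$, so $v^{0-}=0$. Since $v^-\in\mathbb Cu_{k,n-2}$ with $n-2\ge1$, this gives $v^-=0$.

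This proves Eq. (B1). Now let $\psi\in D$. From $\langle-|_1\psi=0$ we have

$$0=\langle-|_1H\psi=g\kappa\,|+\rangle_2\langle\phi|_{1,2}\psi+\tfrac12|0\rangle_2\langle{0-}|_{1,2}\psi .$$

Thus $\langle\phi|_{1,2}\psi=\langle{0-}|_{1,2}\psi=0$. Together with $\langle-|_1\psi=0$ and $A_0\psi=0$, these conditions say that $\psi\in U_2\otimes\mathcal H_{N-2}$.

The propagation rule (A3) holds for every $g$. With Eq. (B1), it gives $D\subset U_N$ by induction. Each sector of $U_N$ is at most one-dimensional, so $D$ is spanned by some of the eigenvectors (8). All of these lie in $U_2\otimes\mathcal H_{N-2}$ and are therefore annihilated by $A_{\rm L}$ and $A_0$. All except $\Omega$ are annihilated by $A_{\rm R}$. ∎

## Appendix C. Proof of Eq. (20)

We use the following criterion [17]. In finite dimension, a dark energy eigenstate attracts all initial states if no nonzero subspace orthogonal to it is invariant under $H_{\rm eff}$ and all $A_\alpha$. We apply it within the conserved sector $S^z=2m+1$.

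Let $\mathfrak A$ be the algebra generated by $H_{\rm eff}$ and the jump operators. It contains $\mathfrak J_2$. It also contains $H$, because $A_\alpha^\dagger A_\alpha\in\mathfrak J_2$. We prove by induction that $\mathfrak J_N\subset\mathfrak A$. This suffices, since $\mathfrak J_N$ contains $|\Psi_m\rangle\langle y|$ for every $y\perp\Psi_m$ in the sector.

Assume $\mathfrak J_k\subset\mathfrak A$ with $2\le k<N$. Let $\mathfrak B$ be the algebra of elements of $\mathfrak A$ supported on the first $k+1$ sites. For $J\in\mathfrak J_k$, it contains $J$ and $[H,J]=[H_{k+1},J]$.

For $1\le p\le2k$, let $Y_p\neq0$ be the orthogonal complement of $U_k^{(p)}$ in $\mathcal H_k^{(p)}$, and let $\Pi_p\in\mathfrak J_k$ be its projector. Put $Y=\bigoplus_pY_p\otimes\mathbb C^3=U_k^\perp\otimes\mathbb C^3$, with projector $\Pi_Y=\sum_p\Pi_p$.

*Step 1: $\mathfrak B$ contains $\mathrm{End}\,Y^{(n)}$ for every $n$.*

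The algebra $\mathfrak B$ contains $\mathrm{End}\,Y_p\otimes\mathbf 1$, as well as

$$\Pi_{p+1}H_{k+1}\Pi_p=\Pi_{p+1}[H_{k+1},\Pi_p]$$

and its adjoint $\Pi_p[H_{k+1},\Pi_{p+1}]$. These generate a unital $*$-algebra on $Y$. An element of its commutant has the form $C=\bigoplus_p\mathbf 1\otimes C_p$ with $3\times3$ matrices $C_p$. For $x\in Y_p$ and $y\in Y_{p+1}$, it satisfies

$$\begin{gathered}C_{p+1}B=BC_p,\qquad B^\dagger C_{p+1}=C_pB^\dagger,\\ B=\langle y|h_{k,k+1}|x\rangle=\beta\,|+\rangle\langle0|+\beta'\,|0\rangle\langle-| .\end{gathered}\tag{C1}$$

For every $1\le p<2k$ we can arrange $\beta\beta'\ne0$.

- For $2\le p\le2k-2$, take $x=|{-}\,a\,{+}\rangle$ and $y=|{-}\,a\,0\rangle$, where $a$ is a configuration of $k-2$ sites with $p-2$ magnons. Then $(\beta,\beta')=(\frac12,g\kappa)$.
- For $p=2k-1$, take $x=|{-\cdots-}0\rangle$ and $y=|{-\cdots-}\rangle$. Then $(\beta,\beta')=(g\kappa,\frac12)$.
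- For $p=1$, take $y=|{+\cdots+}\rangle|\phi\rangle$, and take $x\in Y_1$ with amplitude $1$ on each of the sites $k-1$ and $k$. For $k=2$ this $x$ is orthogonal to $u_{2,1}$, and for $k>2$ we adjust its amplitude on site $1$. Then $(\beta,\beta')=(\frac12+g\kappa^2,\ \kappa(g+\frac12))$.

By Eq. (C1), $C_p$ commutes with $B^\dagger B$, whose kernel is $\mathbb C|+\rangle$. Likewise $C_{p+1}$ commutes with $BB^\dagger$, whose kernel is $\mathbb C|-\rangle$. Hence $C_p$ is diagonal for $2\le p\le2k-1$. The relations $B^\dagger BC_1=B^\dagger C_2B$ and $C_{2k}BB^\dagger=BC_{2k-1}B^\dagger$, with the respective matrices $B$, then make $C_1$ and $C_{2k}$ diagonal too.

Equation (C1) now reads $(C_{p+1})_{++}=(C_p)_{00}$ and $(C_{p+1})_{00}=(C_p)_{--}$. So $C$ is a scalar on each $Y^{(n)}$, and the double commutant theorem gives the claim.

For the remaining steps, fix $1\le n\le2k+2$ and a unit vector $e\in Y^{(n)}$.

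*Step 2: $|e\rangle\langle y|\in\mathfrak B$ for all $y\in\mathcal H_{k+1}^{(n)}$ orthogonal to $U_{k+1}$.*

By Step 1, this holds for $y\in Y^{(n)}$. Multiplying on the right by $[\Pi_Y,H_{k+1}]$ and adding $|e\rangle\langle y|H_{k+1}\Pi_Y\in\mathfrak B$ shows that it also holds for $H_{k+1}y$. By Eq. (B1), the vectors $y$ and $H_{k+1}y$ with $y\in Y^{(n)}$ span the orthogonal complement of $U_{k+1}^{(n)}$ in $\mathcal H_{k+1}^{(n)}$.

*Step 3: $|x\rangle\langle e|\in\mathfrak B$ for all $x\in\mathcal H_{k+1}^{(n)}$.*

The vectors $x$ with this property form a $\mathfrak B$-invariant subspace containing $Y^{(n)}$. Acting with $\mathfrak J_k$, we obtain every $n$-magnon configuration that has at least one magnon on the first $k$ sites.

Only $|{+\cdots+}\,0\rangle$ for $n=1$ and $|{+\cdots+}\,{-}\rangle$ for $n=2$ remain. Take a unit vector $y\in Y_1$ and $J=|{+\cdots+}\,0\rangle\langle y|\in\mathfrak J_k$. The vectors $[H_{k+1},J]\,y|+\rangle$ and $[H_{k+1},J]\,y|0\rangle$ have amplitudes $\frac12$ and $g\kappa$ on the two missing configurations, respectively. This proves the claim.

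The products $|x\rangle\langle e|e\rangle\langle y|$ from Steps 2 and 3 span $\mathfrak J_{k+1}$, which completes the induction. ∎

## Appendix D. Proof of Eq. (26)

In this Appendix $H=H_{XXC}$. Let $\mathfrak M$ be the smallest unital algebra that contains the jump operators (21) and is closed under $[H,\cdot\,]$. It is closed under adjoints, and it contains $\nu_1=\{A_{{\rm L},+},A_{{\rm L},-}\}$. With $t_j=\sum_{s=\pm}|s0\rangle\langle0s|_{j,j+1}$ and $t_0=0$, we have

$$\nu_j[\nu_j,H]=t_j+t_{j-1}^\dagger,\qquad\nu_{j+1}=\nu_j+[t_j^\dagger,t_j]\qquad(1\le j<N).$$

By induction, $\mathfrak M$ contains all $\nu_j$, $t_j$ and $t_j^\dagger$, and hence $H$.

The $\nu_j$ give the projectors onto occupation patterns. The hoppings connect all patterns with the same $\ell$ without changing the string. The jumps flip the end letters. Therefore

$$\mathfrak M=\bigoplus_{\ell=0}^N\mathrm{End}\,\mathcal C_\ell\otimes\mathfrak E_\ell,$$

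where $\mathfrak E_\ell$ consists of all operators on the first and last letters. The commutant $\mathfrak M'$ has dimension

$$2+\sum_{\ell=2}^N4^{\ell-2}=\frac{4^{N-1}+5}{3}.$$

The conserved sector $\ell=1$ has at least one steady state. The support of a steady state is invariant under $H_{\rm eff}$ and the jump operators, hence under $\mathfrak M$. As $\mathfrak M$ is irreducible on this sector, the state has full rank there. Adding the projector onto $|0\cdots0\rangle$ and the operators $\rho_{\ell,\mathbf 1}$, we obtain a strictly positive stationary operator $\rho_*$.

Let $\mathcal L^\dagger(X)=i\omega X$ with $X\neq0$ and $\omega$ real. The GKSL form gives the identity

$$\mathcal L^\dagger(X^\dagger X)-\mathcal L^\dagger(X^\dagger)X-X^\dagger\mathcal L^\dagger(X)=\sum_\alpha\gamma_\alpha[A_\alpha,X]^\dagger[A_\alpha,X].$$

The second and third terms on the left cancel. Taking the trace against $\rho_*$ gives $[A_\alpha,X]=0$ for all $\alpha$. The set of jump operators is closed under adjoints, so the eigenvalue equation reduces to $[H,X]=\omega X$.

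By the Jacobi identity, the operators commuting with $X$ then form an algebra closed under $[H,\cdot\,]$. This algebra contains $\mathfrak M$, and in particular $H$. Hence $\omega=0$ and $X\in\mathfrak M'$. Conversely, $\mathcal L^\dagger$ annihilates $\mathfrak M'$.

Thus $\dim\ker\mathcal L=\dim\mathfrak M'$. This equals the number of linearly independent stationary operators listed in Sec. 3.2.2, so the list is complete and the steady state with $\ell=1$ is unique. ∎
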